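\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\Sg}{\Sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Concordance Classification of Surfaces in 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hellsten's classification of compact connected
surfaces in a simply-connected 4-manifold up to concordance rel.\ boundary,
in the smooth and topological categories. The non-orientable case is reduced
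to the orientable one by deleting a single annulus from the ambient
5-manifold, so neither Pin-structures nor unoriented cobordisms are needed.
The proof covers every compact 4-manifold, and every non-compact one in which
the complement of one of the surfaces has finitely generated fundamental
group. We show by an example that the classification is false for general
non-compact 4-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Consider compact surfaces $\Sg_0$ and $\Sg_1$, properly embedded in a
4-manifold $X$ and having the same boundary, which may be empty. They are
\emph{concordant rel.\ boundary} if $\Sg_0\cong\Sg_1$ and the closed surface
\begin{equation}\label{eq:F}
 F=(\Sg_0\times\{0\})\cup(\del\Sg_0\times I)\cup(\Sg_1\times\{1\})
 \subset\del(X\times I)
\end{equation}
bounds a properly embedded copy of $\Sg_0\times I$ in $X\times I$.

Any two 2-spheres in $S^4$ are concordant, by a theorem of Kervaire
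\cite{Ker}. Blanl{\oe}il--Saeki went on to classify all closed connected
surfaces in $S^4$ \cite{BS}, and Sunukjian classified the orientable ones in
simply-connected 4-manifolds \cite{Sun}. Hellsten recently settled the general
case \cite[Theorem~A]{Hel}. The purpose of this paper is to give a short proof
of that result.

\begin{mainthm}\label{thm:A}
Let $\Sg_0$ and $\Sg_1$ be compact connected surfaces with the same boundary,
properly embedded in a simply-connected 4-manifold $X$. Assume that $X$ is
compact, or more generally that $\pi_1(X\setminus\Sg_0)$ is finitely
generated. A concordance rel.\ boundary between them exists precisely when
$\Sg_0\cong\Sg_1$ and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The surfaces can be oriented so that $\Sg_1-\Sg_0$ is a cycle which
vanishes in $H_2(X;\Z)$.
\item The surfaces are non-orientable, $\Sg_0+\Sg_1$ vanishes in
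$H_2(X;\Z/2)$, and $e(\Sg_0,s)=e(\Sg_1,s)$ for one, and hence every, framing
$s$ of their boundary.
\end{enumerate}
\end{mainthm}

Here $e(\Sg_i,s)$ denotes the normal Euler number relative to $s$. The theorem
holds both for smooth and for locally flat surfaces. Our statement differs
from Hellsten's in one respect: \cite{Hel} allows an arbitrary non-compact
$X$. We do not prove the theorem in that generality, because it is false.

\begin{mainthm}\label{thm:B}
There is an open simply-connected smooth 4-manifold containing two homologous
smoothly embedded 2-spheres which are not concordant, even topologically.
\end{mainthm}

Finiteness enters the earlier proof tacitly in \cite[Lemma~7.2]{Hel}, where
the fundamental group of the complement of a cobordism is made cyclic by
adding finitely many tubes.

We deduce Theorem~\ref{thm:A} from a statement about 5-manifolds. A
\emph{filling} of a closed surface $F\subset\del W$ is a compact properly
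embedded 3-manifold $Y\subset W$ with $\del Y=F$. We say that $(W,F)$ has
\emph{finite type} if $\pi_1(W\setminus Y)$ is finitely generated for every
filling $Y$. This is automatic when $W$ is compact.

\begin{mainthm}\label{thm:C}
Let $W$ be a simply-connected smooth 5-manifold, $P$ a compact connected
surface, and $j\colon\del(P\times I)\to\del W$ an embedding with image $F$.
Suppose that $(W,F)$ has finite type, and that either:
\begin{enumerate}[label=(\roman*)]
\item $P$ is oriented and $j_*[\del(P\times I)]=0\in H_2(W;\Z)$; or
\item $P$ is non-orientable, $[F]=0\in H_2(W;\Z/2)$, and $e(F)=0$.
\end{enumerate}
Then there is a Dehn twist $\tau$, about a possibly trivial curve in
$\Int P\times\{1\}$, such that $j\circ\tau$ extends to a proper embedding
$P\times I\to W$.
\end{mainthm}

\begin{proof}[Proof of Theorem~\ref{thm:A} in the smooth category]
Put $W=X\times I$ and define $F$ by \eqref{eq:F}. Using $s$ as a normal field
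along $\del\Sg_0\times I$ shows that
$e(F)=\pm\big(e(\Sg_1,s)-e(\Sg_0,s)\big)$.

A concordance $Y$ is a filling of $F$, orientable if $\Sg_0$ is, so the
homological conditions are necessary. As $W$ is orientable, the normal Euler
class of $Y$ lies in $H^2(Y;\Z^w)$, where $w$ is the orientation character of
$Y$. Its value on the twisted fundamental class of $\del Y$ is $e(F)$. That
fundamental class vanishes in $H_2(Y;\Z^w)$, so $e(F)=0$.

Conversely, assume the conditions hold. The classification of surfaces gives a
diffeomorphism $f\colon\Sg_0\to\Sg_1$ which is the identity on the boundary
and, in case (i), preserves orientation. Take $P=\Sg_0$, and let $j$ be $f$ on
$P\times\{1\}$ and the inclusion elsewhere. Theorem~\ref{thm:C} supplies the
concordance, provided that $(W,F)$ has finite type.

To check this for non-compact $X$, let $Y$ be a filling. Choose a compact
connected codimension 0 submanifold $X_0\subset X$ containing a neighbourhood
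of the projection of $Y$. Then $W\setminus Y$ deformation retracts to the union
of $(X_0\times I)\setminus Y$ and $(X\setminus\Sg_0)\times\{0\}$. These have
finitely generated fundamental groups and connected intersection, so van
Kampen's theorem applies.
\end{proof}

\subsection{The orientable case}
For Theorem~\ref{thm:C}(i) we follow Sunukjian's plan \cite{Sun}, which goes
back to Kervaire: choose an oriented filling, add tubes until its complement
has cyclic fundamental group, and turn it into a product by ambient spin
surgery. The delicate point is the choice of spin structure. The construction
in \cite[Proposition~5.1]{Sun} has a gap, which was found and repaired in
\cite[\S8]{Hel}. We obtain the spin structure instead from the stable bundle
$TW-L$, where $L$ is the line bundle dual to the filling. This is a form of
the familiar way in which characteristic submanifolds inherit spin structures
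(compare \cite{FK}), and it leaves no consistency conditions to check. A single
Dehn twist then takes the place of the classification of spin surfaces.

\subsection{The non-orientable case}
Hellsten first constructs an unoriented cobordism, using a theory of spanning
manifolds for immersed surfaces and a combinatorial analysis of finger moves
\cite[\S\S3--6]{Hel}. The cobordism is then surgered using
$\mathrm{Pin}^-$-structures, their cobordism groups, and their classification
on surfaces \cite[\S\S8--9]{Hel}.

Our main observation is that both stages can be skipped. Take a curve
$\alpha\subset P$ with connected orientable complement, embed $\alpha\times I$
in $W$, and delete it. This leaves an instance of case (i) in a smaller
simply-connected 5-manifold. For a suitable annulus the homological
obstruction there is a single integer $m$, and an intersection count gives
$e(F)=\pm4m$. Deleting a curve to make a surface orientable was used by Batson
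to bound non-orientable slice genera \cite{Bat}; here the deletion is made one
dimension higher, along the prospective concordance.

\subsection*{The topological category}
The proof of necessity uses only the Thom class of $Y$, so it applies to
locally flat concordances. For sufficiency we need three standard results.
Locally flat closed surfaces in 4-manifolds have normal vector bundles
\cite[\S9.3]{FQ}. Connected non-compact 4-manifolds are smoothable
\cite[\S8.2]{FQ}, which provides the submanifold $X_0$ used above. Finally, a
smoothing of the boundary of a 5-manifold $W$ extends over $W$ whenever
$H^4(W,\del W;\Z/2)=0$ \cite[Essay~IV, \S10]{KS}.

If $X$ is closed, remove a point away from the surfaces. This preserves the
hypotheses and ensures that $H^4(X;\Z/2)=0$. Define $j$ as before, now from a
homeomorphism $f$. Let $\nu F\subset\del(X\times I)$ be an open normal bundle
of $F$, smoothed so that $j$ is a smooth embedding, and put
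$W=\Int(X\times I)\cup\nu F$. Since $W\simeq X$ and $\del W\simeq F$, we have
$H^4(W,\del W;\Z/2)=0$, so the smoothing extends over $W$. Passing from
$X\times I$ to $W$ only deletes boundary points, which does not change the
homotopy type of the complement of a filling. Thus $(W,F)$ has finite type as
before, and Theorem~\ref{thm:C} gives a locally flat concordance.

\subsection*{Conventions}
From now on manifolds are smooth, and corners are rounded without comment.
Homology has $\Z$-coefficients unless stated otherwise. The Euler number $e(F)$
is the signed count of the zeros of a generic normal field; it equals
$F\cdot F$ when $F$ is oriented.

\subsection*{Organisation}
Section~\ref{sec:or} proves Theorem~\ref{thm:C}(i) and Section~\ref{sec:cut}
proves Theorem~\ref{thm:C}(ii), completing the proof of Theorem~\ref{thm:A}.
The last two sections are not needed for it. Section~\ref{sec:ex} proves
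Theorem~\ref{thm:B}, and Section~\ref{sec:cob} recovers Hellsten's cobordism
theorem as a by-product.

\section{Ambient spin surgery}\label{sec:or}

This section treats the orientable case. We find a filling, then an abstract
surgery taking it to a product, and then perform that surgery inside $W$.

\subsection{Fillings and tubes}
The first two lemmas are well known.

\begin{lemma}[\cite{Tho}]\label{lem:thom}
Let $W$ be an oriented 5-manifold. If a closed oriented surface
$F\subset\del W$ is null-homologous in $W$, then it has an oriented filling.
\end{lemma}

\begin{proof}
After passing to a submanifold, we may take $W$ compact. Write $F$ as the zero
set of a transverse section of a complex line bundle over $\del W$. The first
Chern class is dual to $[F]$, which dies in $W$, so by duality it extends over
$W$. Hence the bundle extends too, and the zero set of a generic extension of
the section is a filling.
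\end{proof}

A \emph{meridian} of a co-oriented codimension 2 submanifold is a based loop
which follows a path to a normal circle, goes positively around it, and
returns along the same path.

\begin{lemma}[{compare \cite[Proposition~4.3]{Sun}}]\label{lem:tube}
Let $M$ be a connected oriented $n$-manifold, $n\geq4$, and let $\mu,\mu'$ be
meridians of a compact oriented properly embedded $Y^{n-2}\subset M$. One can
add a tube to $Y$, respecting orientations, whose effect on
$\pi_1(M\setminus Y)$ is to impose the relation $\mu=\mu'$.
\end{lemma}

\begin{proof}
The paths of $\mu$ and $\mu'$ form an arc with ends on $Y$. Make it embedded,
and thicken it to an $(n-1)$-dimensional 1-handle $h$ attached to $Y$
compatibly with the orientation. Deleting $h$ from $M\setminus Y$ does not
change $\pi_1$, since its core has codimension at least 3. The complement of
the tubed manifold is obtained by restoring the interior of $h$ and the
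interiors of its two attaching discs. The former adds a generator, the
meridian of the tube, and the latter identify it with $\mu$ and with $\mu'$.
\end{proof}

\subsection{Abstract surgery}
We use the following classical facts. Spin structures on a closed oriented
surface $G$ correspond naturally and bijectively to functions
$q\colon H_1(G;\Z/2)\to\Z/2$ with $q(x+y)=q(x)+q(y)+x\cdot y$, and changing the
structure by a class in $H^1(G;\Z/2)$ adds that class to $q$ \cite{Joh}. If the
structure bounds, then $q$ has Arf invariant zero, meaning that it takes the
value 0 more often than 1. Every oriented 3-manifold is spin, and every closed
spin 3-manifold is a spin boundary. For these last three facts see \cite{Kir}.

Surgery on a framed link in a spin 3-manifold is a \emph{spin surgery} if the
spin structure extends over its trace.

\begin{lemma}\label{lem:abstract}
Let $Y$ be a compact connected spin 3-manifold, $P$ a compact connected
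oriented surface, and $j\colon\del(P\times I)\to\del Y$ an
orientation-preserving diffeomorphism. There are a Dehn twist $\tau$ in
$\Int P\times\{1\}$ and a spin surgery on a link in $\Int Y$, with result $Y'$,
such that $j\circ\tau$ extends to a diffeomorphism $P\times I\to Y'$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the spin structure on $G=\del(P\times I)$ pulled back by
$j$. Extend its restriction to $P\times\{0\}$ over $P\times I$, and let
$\mathfrak s'$ be the resulting structure on $G$. The two agree outside
$\Int P\times\{1\}$, so their difference is dual to a mod 2 class in
$P\times\{1\}$. As $P$ is connected, we can band components together to
represent this class by one simple closed curve $c$. The associated quadratic
forms satisfy
\[
 q'(x)=q(x)+c\cdot x=q(x+c)+q(c).
\]
Both structures bound, so both forms take the value 0 more often than 1. This
forces $q(c)=0$. The Dehn twist $\tau$ about $c$ therefore satisfies
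\[
 q(\tau_*x)=q\big(x+(c\cdot x)c\big)=q(x)+c\cdot x=q'(x),
\]
that is, $\tau^*\mathfrak s=\mathfrak s'$.

We finish by trading handles, as in \cite[Lemma~5.4]{Sun}. Gluing
$-(P\times I)$ to $Y$ by $j\circ\tau$ gives a closed spin 3-manifold. It bounds
a connected spin 4-manifold, which we view as a cobordism rel.\ boundary from
$Y$ to $P\times I$. Both ends are connected, so we may choose a handle
decomposition without 0- or 4-handles. Each 1-handle contributes a boundary
summand $S^1\times D^3$. Surgery on its core circle, with the framing over
which the spin structure extends, replaces it by a 2-handle. Turning the
cobordism over, we trade the 3-handles in the same way. The attaching link of
the 2-handles now gives the required surgery.
\end{proof}

\subsection{Performing the surgery ambiently}
In this subsection $W$ is a simply-connected 5-manifold, and $Y\subset W$ is a
connected oriented filling such that $\pi_1(W\setminus Y)$ is generated by one
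meridian. A \emph{spanning disc} for a knot $K\subset\Int Y$ is an embedded disc
$\Delta\subset W$ with $\Delta\cap Y=\del\Delta=K$ which leaves $Y$ in a normal
direction.

\begin{lemma}\label{lem:disc}
Every $z\in H_2(W,K)$ with $\del z=[K]$ is represented by a spanning disc.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $Y$, let $U$ be the part of the normal disc bundle
of $Y$ lying over $K$, and let $T=U\cap E$ be its boundary torus. Consider
\[
 \pi_2(E,T)\longrightarrow H_2(E,T)\cong H_2(E\cup U,U)
 \longrightarrow H_2(W,U)\cong H_2(W,K).
\]
Since $T$ contains a meridian, the pair $(E,T)$ is 1-connected, so the first
arrow is onto by the relative Hurewicz theorem \cite[Theorem~4.37]{Hat}. The
second is onto because $H_2(W,E\cup U)\cong H_0(Y,K)=0$ by the Thom
isomorphism. Thus $z$ is represented by a map $(D^2,S^1)\to(E,T)$. Its boundary
has degree one over $K$, so we can homotope the boundary to a section of
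$T\to K$. Make the disc embedded by general position, and extend it radially
through $U$.
\end{proof}

\begin{proposition}\label{prop:ambient}
There is a spin structure on $Y$ for which the result of any spin surgery on a
link in $\Int Y$ embeds properly in $W$, by an embedding that agrees with the
inclusion on $\del Y$.
\end{proposition}

\begin{proof}
Write $Y$ as the zero set of a transverse section $\sigma$ of a complex line
bundle $L\to W$, and identify the normal bundle of $Y$ with $L|_Y$ using
$d\sigma$. Choose $L^\perp$ and a trivialisation of $L\oplus L^\perp$, and put
$\xi=TW\oplus L^\perp$. Then $\xi|_Y=TY\oplus L\oplus L^\perp$ is a
stabilisation of $TY$, so the two bundles have the same spin structures. If
$\xi$ is spin, give $Y$ the restriction of a spin structure on $\xi$. Otherwise
give $Y$ any spin structure.

We claim that every knot $K\subset\Int Y$ has a spanning disc $\Delta$ over
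which the spin structure on $\xi|_K$ extends. Spanning discs exist by
Lemma~\ref{lem:disc}, since $H_1(W)=0$, and if $\xi$ is spin then any of them
will do. If not, then $w_2(\xi)$ is non-zero on some $x\in H_2(W)$, again
because $H_1(W)=0$. The obstruction to extending over $\Delta$ is the value on
$[\Delta]$ of a class in $H^2(W,K;\Z/2)$ lifting $w_2(\xi)$. By
Lemma~\ref{lem:disc} we can add $x$ to $[\Delta]$ if necessary, and the claim
follows.

Now let $\varphi$ be a framing of the normal bundle of $K$ in $Y$ which gives a
spin surgery. Let $t$ be the unit tangent field of $K$, and $n$ the inward
normal of $K$ in $\Delta$. We use twice the fact that the frame (tangent,
normal) along the boundary of a disc differs from the constant frame by one
full rotation, which generates $\pi_1(\SO(k))=\Z/2$ for $k\geq3$.

Applied to the core of the abstract 2-handle, this shows that the framing
$(t,\varphi)$ of $TY|_K$ does not lift to the spin structure. By the claim, the
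corresponding framing of $\xi|_K$ does not extend over $\Delta$. The framing
$(n,in)$ of $L|_K$ does extend over $\Delta$, since $\sigma$ divided by the
distance to $K$ is a nowhere-zero section of $L|_\Delta$ extending $n$. Hence
the framing $(t,\varphi,n,in)$ of $TW|_K$ does not extend over $\Delta$.
Applying the same fact to the frame $(t,n)$ of $T\Delta|_K$, we conclude that
$(\varphi,in)$ does extend to a framing of the rank 3 normal bundle of
$\Delta$.

The first two vectors of this framing thicken $\Delta$ to a 2-handle
$D^2\times D^2\subset W$, attached to $Y$ along $(K,\varphi)$. Exchanging
$S^1\times D^2$ for $D^2\times S^1$ performs the surgery inside $W$. For a link,
the discs are disjoint by general position, so all components can be treated
at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Take an oriented filling $Y$ from Lemma~\ref{lem:thom}. Since $W$ is
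simply-connected, $\pi_1(W\setminus Y)$ is generated by meridians, and finitely
many suffice because $(W,F)$ has finite type. Enlarge this finite set to
include a meridian of each component of $Y$, and identify all its members using
Lemma~\ref{lem:tube}. Now $Y$ is connected and $\pi_1(W\setminus Y)$ is
generated by one meridian. Give $Y$ the spin structure of
Proposition~\ref{prop:ambient}, and perform the surgery of
Lemma~\ref{lem:abstract} inside $W$.
\end{proof}

\section{Cutting along an annulus}\label{sec:cut}

We now reduce the non-orientable case to the orientable one. The surface that
we cut along will be an annulus, but its genus plays no role in the key lemma.

\subsection{The cut}\label{sec:setup}
Let $W$ be an oriented 5-manifold and $F\subset\del W$ a closed surface. Let
$A\subset W$ be a compact connected oriented properly embedded surface with
$\varnothing\neq\del A\subset F$, and let $\lambda$ be a line bundle over $A$
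extending the normal bundle of $\del A$ in $F$.

A generic section of the rank 3 bundle $\Hom(\lambda,N_WA)$ has no zeros, so
the inclusion of $\lambda$ in $N_WA$ given over $\del A$ extends over $A$. This
embeds the interval bundle $B$ of $\lambda$ in a tubular neighbourhood of $A$,
in such a way that $B\cap\del W$ is a tubular neighbourhood of $\del A$ in $F$.
Let $W'$ be the exterior of $A$, let $\widetilde A\subset\del W'$ be the double
cover of $A$ formed by the endpoints of the fibres of $B$, and set
\[
 F'=(F\setminus B)\cup\widetilde A\subset\del W'.
\]
If $Y'$ is a filling of $F'$ in $W'$, then $Y'\cup B$ is a filling of $F$ in
$W$.

\begin{lemma}\label{lem:cut}
Suppose that $F'$ is oriented so that $\widetilde A\to A$ has degree $\pm2$,
and that $[F']=0\in H_2(W)$. Let $S\subset\del W'$ be a normal 2-sphere of $A$.
Then $[F']=m[S]\in H_2(W')$ for an integer $m$ with $e(F)=\pm4m$.
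\end{lemma}

\begin{proof}
By the Thom isomorphism, $H_3(W,W')$ is generated by a normal 3-disc of $A$.
So $[S]$ generates the kernel of $H_2(W')\to H_2(W)$, and $[F']=m[S]$ for some
$m$. The class $[F']-m[S]\in H_2(\del W')$ dies in $W'$, and therefore has
self-intersection zero. We have $S\cdot S=0$, while $F'\cdot S=\pm2$ is the
degree of $\widetilde A\to A$. Hence $e(F')=F'\cdot F'=\pm4m$.

It remains to compare $e(F')$ with $e(F)$. Since $B$ is homotopy equivalent to
a graph, it has a nowhere-zero normal field in $W$. Restrict this to $B\cap F$
and to $\widetilde A$, and extend it generically over $F\setminus B$. The
resulting normal fields on $F$ and $F'$ have the same zeros with the same
signs, so $e(F)=e(F')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(ii)}
Write $P$ as the connected sum of an orientable surface with a projective plane
or a Klein bottle. Let $\alpha$ be a one-sided curve in the projective plane,
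or a two-sided non-separating curve in the Klein bottle. Let $N$ be a tubular
neighbourhood of $\alpha$. Then $P'=P\setminus\Int N$ is connected and
orientable, and we orient it. The orientation does not extend over $N$, so
$\del N\to\alpha$ has degree $\pm2$ when $\del N$ is oriented as part of
$\del P'$.

Since $W$ is simply-connected, $j|_{\alpha\times\del I}$ extends to a map of the
annulus $A=\alpha\times I$ into $W$, which we make a proper embedding by general
position. Section~\ref{sec:setup} thickens it to an embedding of $B=N\times I$
agreeing with $j$ on $N\times\del I$. Together with $j$, this gives an embedding
\[
 j'\colon\del(P'\times I)\longrightarrow\del W'
\]
with image $F'$, and so orients $F'$. The cover $\widetilde A=\del N\times I\to A$
has degree $\pm2$.

Modulo 2 we have $F+F'=\del B$, so $[F']=2y$ for some $y\in H_2(W)$. Every
$x\in H_2(W)$ is spherical, by the Hurewicz theorem. Summing $A$ with a sphere
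representing $x$ changes $[F']$ by $\pm2x$, because $F'$ covers $A$ with degree
$\pm2$. We may therefore choose $A$ so that $[F']=0\in H_2(W)$. As $e(F)=0$,
Lemma~\ref{lem:cut} then gives $[F']=0\in H_2(W')$.

The manifold $W'$ is simply-connected, since $A$ has codimension 3. Moreover
$(W',F')$ has finite type, since for any filling $Y'$ the space
$W\setminus(Y'\cup B)$ deformation retracts radially onto $W'\setminus Y'$. By
case (i), there is a Dehn twist $\tau$ in $\Int P'\times\{1\}$ such that
$j'\circ\tau$ extends to a proper embedding $P'\times I\to W'$. Its union with
$N\times I$ is a proper embedding $P\times I\to W$ extending $j\circ\tau$. \qed

\section{A non-compact counterexample}\label{sec:ex}

Our obstruction comes from Stallings' theorem \cite{Sta}: a map of connected
spaces which is an isomorphism on $H_1$ and onto on $H_2$ induces isomorphisms
on all lower central quotients of $\pi_1$. Its use in link concordance is
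classical, and Miller--Stees recently applied it to links of 2-spheres in
$S^2\times S^2$ \cite{MS}. We combine it with an infinite construction in the
style of the Whitehead manifold.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_0=(S^2\times D^2)\natural(S^2\times D^2)\natural(S^1\times D^3)$, and let
$\Lambda$ be the union of the two oriented core spheres. The group
$\pi_1(X_0\setminus\Lambda)$ is free on their meridians $a,b$ and a third
generator $g_0$. Form $X_{n+1}$ from $X_n$ by adding a collar, a 1-handle with
generator $g_{n+1}$, and a 2-handle imposing the relation
\begin{equation}\label{eq:rel}
 g_n=g_{n+1}\,a\,g_{n+1}^{-1}
\end{equation}
in the complement of $\Lambda$. The attaching circle exists because, at every
stage, each element of the fundamental group of this complement is represented
in the boundary. Indeed, the exterior of $\Lambda$ is built from two copies of
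$S^2\times S^1\times I$ using 1- and 2-handles, and so from the outer boundary
using 2- and 3-handles.

Thus $\pi_1(X_n\setminus\Lambda)$ is free on $a,b,g_n$. The group $\pi_1(X_n)$
is generated by $g_n$, which dies in $X_{n+1}$ by \eqref{eq:rel}. Hence the open
manifold $X=\bigcup_nX_n$ is simply-connected.

Use Lemma~\ref{lem:tube} to tube the components of $\Lambda$ together inside
$X_0$ in two ways. Let $\Sg_0$ be the sphere obtained by imposing $b=a$, and
$\Sg_1$ the sphere obtained by imposing $b=g_0ag_0^{-1}$. Both represent
$[\Lambda]$, and each $\pi_1(X_n\setminus\Sg_i)$ is free on $a$ and $g_n$.

Suppose that $C$ is a locally flat concordance between them. Being compact, it
lies in $\Int X_n\times I$ for some $n$. The inclusion of $X_n\setminus\Sg_1$ in
$(X_n\times I)\setminus C$ is a homology isomorphism, by the Thom isomorphism
and the five lemma. Free groups are residually nilpotent, so by Stallings'
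theorem this inclusion is injective on $\pi_1$.

Choose a loop $\ell\subset\del X_n$ representing $a^{-1}b$ in
$X_n\setminus\Lambda$. It is null-homotopic in $X_n\setminus\Sg_0$, and
$\ell\times I$ misses $C$. By injectivity, $\ell$ is null-homotopic in
$X_n\setminus\Sg_1$ too, where it represents $a^{-1}g_0ag_0^{-1}$. So $g_0$
commutes with $a$ in the free group on $a$ and $g_n$, and must be a power of
$a$. But if $g_i$ is a power of $a$ and $i<n$, then abelianising \eqref{eq:rel}
gives $g_i=a$. Then $g_{i+1}$ commutes with $a$, and is also a power of $a$. By
induction $g_n$ is a power of $a$, which is a contradiction.
\end{proof}

\section{Cobordisms}\label{sec:cob}

Lemma~\ref{lem:cut} does not require simple connectivity, and it also yields
the cobordism theorem on which the earlier proof rests. To obtain the form
given in \cite{Hel}, take $F=\Sg_0\cup Z\cup\Sg_1$ below, where
$Z\subset\del X\times I$ is a cobordism between the boundaries.

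\begin{theorem}[{\cite[Theorem~D]{Hel}}]
Let $X$ be a connected orientable 4-manifold. A closed surface
$F\subset\del(X\times I)$ has a filling exactly when
$[F]=0\in H_2(X\times I;\Z/2)$ and $e(F)=0$.
\end{theorem}

\begin{proof}
Necessity, and the reduction to a smooth 5-manifold $W$, are as in the
introduction. For sufficiency, choose a non-empty closed 1-manifold
$c\subset F$ and an orientation of $F\setminus c$ which reverses across $c$.
This makes $F$ an integral chain with $\del F=2c$, for a suitable orientation of
$c$. By hypothesis $F=2z+\del u$ for some integral chains $z$ and $u$, and then
$\del z=c$. Represent $[z]\in H_2(W,c)$ by a connected oriented properly
embedded surface $A$ with boundary $c$.

The number of one-sided components of $c$ is congruent to $\chi(F)$ modulo 2.
If it is even, the normal bundle of $c$ in $F$ extends over $A$, and we can cut
as in Section~\ref{sec:setup}. The surface $F'$ is oriented and homologous in
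$W$ to the boundary $F-2z$. By Lemmas~\ref{lem:cut} and~\ref{lem:thom} it has a
filling $Y'\subset W'$, and $Y'\cup B$ fills $F$.

Finally, $\chi(F)$ cannot be odd. Otherwise we could add to $F$ a projective
plane of Euler number 2 in a small 4-ball \cite{Whi}, and the same construction
would give $2=\pm4m$ in Lemma~\ref{lem:cut}.
\end{proof}

\begin{thebibliography}{Hel26}

\bibitem[Bat14]{Bat} J.~Batson, \emph{Nonorientable slice genus can be
arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436;
arXiv:1204.1985.

\bibitem[BS05]{BS} V.~Blanl{\oe}il and O.~Saeki, \emph{Cobordisme des surfaces
plong\'ees dans $S^4$}, Osaka J. Math. \textbf{42} (2005), 751--765.

\bibitem[FK78]{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of
Rochlin's theorem}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math.
Soc., 1978, 85--97.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds},
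Princeton Univ. Press, 1990.

\bibitem[Hat02]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ.
Press, 2002.

\bibitem[Hel26]{Hel} S.~Hellsten, \emph{Cobordism and concordance of surfaces
in 4-manifolds}, arXiv:2601.22152 (2026).

\bibitem[Joh80]{Joh} D.~Johnson, \emph{Spin structures and quadratic forms on
surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[Ker65]{Ker} M.~Kervaire, \emph{Les n{\oe}uds de dimensions
sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem[Kir89]{Kir} R.~Kirby, \emph{The topology of 4-manifolds}, Lecture
Notes in Math. \textbf{1374}, Springer, 1989.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud.
\textbf{88}, Princeton Univ. Press, 1977.

\bibitem[MS26]{MS} M.~Miller and R.~Stees, \emph{Non-concordant 2-links in
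simply-connected 4-manifolds}, arXiv:2610.38979 (2026).

\bibitem[Sta65]{Sta} J.~Stallings, \emph{Homology and central series of
groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Sun15]{Sun} N.~Sunukjian, \emph{Surfaces in 4-manifolds: concordance,
isotopy, and surgery}, Int. Math. Res. Not. (2015), 7950--7978;
arXiv:1305.6542.

\bibitem[Tho54]{Tho} R.~Thom, \emph{Quelques propri\'et\'es globales des
vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954),
17--86.

\bibitem[Whi41]{Whi} H.~Whitney, \emph{On the topology of differentiable
manifolds}, Lectures in Topology, Univ. of Michigan Press, 1941, 101--141.

\end{thebibliography}

\end{document}
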